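\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\V}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ZE}{\mathbf{ZE}}
\newcommand{\ZG}{\mathbf{ZG}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\MNil}{\mathbf{MNil}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Cent}{\mathbf{Cent}}

\title[Locality of centrally defined varieties]{Locality Beyond $\ZG$:\\ The Variety $\ZE$ and the Centrally Defined Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the varieties of finite monoids obtained by requiring the values of some terms to be central, and possibly restricting the subgroups. We determine which of them are local, i.e., satisfy $\mathbf{LV}=\V*\D$: they are those where no variable has a finite nonzero number of occurrences in one of the terms. In particular, the variety $\ZE$ of monoids with central idempotents is local. This answers a question of Amarilli and Paperman and extends their locality theorem for~$\ZG$. We also characterize when locality is preserved by an equation $x^n=x^{\omega+n}$, and we prove a converse theorem, which implies that $\ZG$ is the only local variety between $\Com$ and~$\ZG$.
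\end{abstract}

\maketitle

\section{Introduction}

This paper is about varieties of finite monoids in which prescribed elements must be \emph{central}, that is, commute with every element. Let $U$ be a nonempty set of nonempty profinite words, for instance terms built with products and $\omega$-powers. We write $\Cent(U)$ for the variety defined by the equations $uy=yu$ for $u\in U$, where $y$ is a fresh variable, and we call it \emph{centrally defined}. The terms $x$, $x^{\omega+1}$ and $x^\omega$ respectively give the variety $\Com$ of commutative monoids, the variety $\ZG$ where group elements are central, and the variety $\ZE$ where idempotents are central. The last one contains all centrally defined varieties.

Straubing~\cite{Str82} proved that the aperiodic monoids of~$\ZE$ form the variety $\MNil$ generated by the syntactic monoids of finite languages. Almeida~\cite{Alm88} showed that $\ZE$ is the join of $\Com$ and of the variety of all groups. Auinger~\cite{Aui00} investigated further subvarieties of~$\ZE$ and introduced~$\ZG$.

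\subsection*{Locality}
For a variety of monoids $\V$, the semidirect product $\V*\D$ by definite semigroups is contained in the variety $\mathbf{LV}$ of the semigroups whose local monoids are in~$\V$. When the two are equal, $\V$ is called \emph{local}, and membership in $\V*\D$ reduces to membership in~$\V$. Nontrivial varieties of groups are local~\cite{Str85}, and so is $\mathbf{DA}$~\cite{Alm96}, whereas $\mathbf{J}$~\cite{Kna83} and $\Com$~\cite{TW85} are not. Restricting the subgroups can destroy locality: $\mathbf{DG}$ is local but $\mathbf{DAb}$ is not~\cite{Kad08}. No general method is known to decide locality from a basis of equations, see~\cite[Section~4]{Alm25}.

Inside~$\ZE$, the locality of $\MNil$ is due to Weiss~\cite{Wei86}. The result closest to ours is that of Amarilli and Paperman~\cite{AP23}. They prove the locality of $\ZG$, and of each subvariety $\ZG_p$ given by $x^{\omega+p}=x^\omega$. They ask whether $\ZE$ is local, and suggest studying centrally defined varieties in general.

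\subsection*{Contributions}
We settle both problems. Call a letter \emph{rare} in a profinite word if its number of occurrences is finite and nonzero. For a variety of groups~$\HH$, let $\overline{\HH}$ be the variety of the monoids whose subgroups are in~$\HH$. Our main result is:

\begin{thm}\label{thm:main}
Let $U$ be a nonempty set of nonempty profinite words, let $\HH$ be a variety of groups, and let $\V=\Cent(U)\cap\overline{\HH}$. The following are equivalent:
\begin{enumerate}
\item $\V$ is local, i.e., $\mathbf{LV}=\V*\D$;
\item no word of $U$ has a rare letter;
\item $\V$ contains $\MNil$.
\end{enumerate}
\end{thm}

For $\omega$-terms, the second condition can be read off the equations: every variable must occur under an $\omega$-power. The theorem of~\cite{AP23} is the case where $U=\{x^{\omega+1}\}$ and $\HH$ is the variety $\Ab_p$ of abelian groups of exponent dividing~$p$. Taking $U=\{x^\omega\}$ gives:

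\begin{cor}\label{cor:ze}
We have $\mathbf{LZE}=\ZE*\D$. More generally, $\ZE\cap\overline{\HH}$ is local for every variety of groups~$\HH$.
\end{cor}

The local varieties of Theorem~\ref{thm:main} have a structural description. For a variety of groups~$\K$ and a finite group~$G$, let $G^\K$ be the least normal subgroup of~$G$ with quotient in~$\K$. Let $\Z(\HH,\K)$ be the class of the monoids~$M$ such that, for every subgroup $G$ of~$M$, we have $G\in\HH$ and the elements of $G^\K$ are central in~$M$. The varieties in question are exactly the $\Z(\HH,\K)$. We next bound the index of the monoids: let $\Z_n(\HH,\K)$ be the subvariety given by $x^n=x^{\omega+n}$. For $n=1$ it consists of Clifford monoids, and is local by~\cite{JS92}. For larger~$n$, the answer is arithmetic:

\begin{thm}\label{thm:index}
For $n\geq2$, the variety $\Z_n(\HH,\K)$ is local iff $n$ is coprime to $|G^\K|$ for every group $G$ of $\Z(\HH,\K)$.
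\end{thm}

Thus, the equation $x^n=x^{n+p}$ always defines a local subvariety of~$\ZE$, and it defines a local subvariety of $\ZG$ iff $\gcd(n,p)=1$.

Our last theorem is a converse, with no assumption on the shape of the equations. For a subgroup $G$ of a monoid $M\in\ZE$, let $G_M$ be the group of the elements of~$G$ that are central in~$M$. The \emph{pair of} a variety $\V\subseteq\ZE$ is $(\HH,\K)$, where $\HH$ is the variety of the groups in~$\V$, and $\K$ is generated by the groups $G/G_M$ for $M\in\V$. By construction, $\V\subseteq\Z(\HH,\K)$.

\begin{thm}\label{thm:converse}
Let $\V\subseteq\ZE$ be a variety that does not satisfy $x=x^{\omega+1}$, and let $(\HH,\K)$ be its pair. Assume that every prime divides $|G^\K|$ for some $G\in\HH$. Then $\V$ is local iff $\V=\Z(\HH,\K)$.
\end{thm}

We will see that no prime can be omitted from this assumption. The theorem classifies the local varieties in a large range:

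\begin{cor}\label{cor:converse}
Let $\V$ be a variety that contains $\Com$ and satisfies $x^{\omega+k}y=yx^{\omega+k}$ for some $k\geq1$. Then $\V$ is local iff it is of the form $\Z(\HH,\K)$. In particular:
\begin{enumerate}
\item $\ZG$ is the only local variety between $\Com$ and $\ZG$;
\item for a variety of groups $\HH_0$ of finite exponent, $\ZG\lor\HH_0$ is local iff $\HH_0\subseteq\Ab$.
\end{enumerate}
\end{cor}

Hence some varieties between $\ZG$ and $\ZE$ are not local, even among joins of two local varieties. A non-local join of local varieties was already known outside of~$\ZE$, namely $\mathbf{R}\lor\mathbf{L}$~\cite{AE04}.

We borrow three ideas from~\cite{AP23}: separating rare arrows from frequent ones, viewing the latter as a union of strongly connected components, and inserting idempotent loops. We replace their ear decomposition by transport to a base point, as in the classical proof that groups are local~\cite{TW85,Til87}. This is what lets us handle noncommutative groups.

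\subsection*{Paper structure}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:carac} describes the varieties $\Z(\HH,\K)$. We prove a loop insertion lemma in Section~\ref{sec:loop}, and derive all our locality results from it in Section~\ref{sec:local}. Section~\ref{sec:nonlocal} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:converse} completes that of Theorem~\ref{thm:index} and proves Theorem~\ref{thm:converse}. We conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Alm94} for background. Monoids and groups are finite, except for free monoids, and \emph{variety} means pseudovariety.

\subsection*{Monoids and languages}
A \emph{$\V$-language} is a language recognized by a monoid of~$\V$. These languages are closed under Boolean operations and inverse morphisms. A finite index congruence on a free monoid has its quotient in~$\V$ iff all its classes are $\V$-languages.

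A \emph{subgroup} of a monoid is a subsemigroup which is a group, so its identity need not be~$1$. Under a surjective morphism, every subgroup is the image of a subgroup. We use two standard facts on groups: $G_1^\K\subseteq G^\K$ when $G_1$ is a subgroup of~$G$, and $\varphi(G^\K)=\varphi(G)^\K$ for every group morphism~$\varphi$.

\subsection*{Profinite words}
A profinite word $u$ is a limit of words $w_i$ over a finite alphabet, and we let $|u|_x=\lim|w_i|_x\in\mathbb{N}\cup\{\infty\}$. The \emph{letters of~$u$} are those with $|u|_x>0$. Given a monoid~$M$, for large $i$ the word $w_i$ has the same letters as~$u$, and the same value under every assignment in~$M$. When monoids are fixed, $\omega$ denotes a positive integer such that all their $\omega$-th powers are idempotent.

\subsection*{The variety $\ZE$}
If $e$ is an idempotent of $M\in\ZE$, then $x\mapsto ex$ is a morphism onto the monoid $eM$, whose identity is~$e$. The following is well known.

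\begin{clm}\label{clm:distr}
Every monoid of $\ZE$ satisfies $(xy)^\omega=x^\omega y^\omega$.
\end{clm}

\begin{proof}
For an idempotent $e$, we have $ex^\omega=e$ iff $ex$ is a unit of~$eM$. In a finite monoid, a product is a unit iff all its factors are. Hence $e(xy)^\omega=e$ iff $ex^\omega y^\omega=e$. Apply this to $e=(xy)^\omega$ and to $e=x^\omega y^\omega$.
\end{proof}

\subsection*{Categories and the delay theorem}
Let $C$ be a finite category with set of arrows~$B$, composed from left to right. The arrows from an object $p$ to itself form the \emph{local monoid} $C(p,p)$. A \emph{path} is a word of consecutive arrows, and there is an empty path at each object. The \emph{value} $[\pi]$ of a path is the product of its arrows. Paths are \emph{coterminal} if they have the same start and the same end, and a \emph{loop} ends where it starts.

We will often use the following remark. In a product of arrows, a central element of $C(p,p)$ can be moved from any visit of~$p$ to any other, because the factor in between belongs to $C(p,p)$.

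A morphism $\mu\colon B^*\to M$ is \emph{compatible} with~$C$ if coterminal paths with the same image have the same value. We write $C\in\mathrm{g}\V$ if there is a compatible morphism to a monoid of~$\V$, and $C\in\ell\V$ if all local monoids of~$C$ are in~$\V$. We always have $\mathrm{g}\V\subseteq\ell\V$. We rely on the following form of the delay theorem.

\begin{thm}[\cite{Str85,Til87}]
For a nontrivial variety of monoids $\V$, we have $\mathbf{LV}=\V*\D$ iff $\ell\V=\mathrm{g}\V$.
\end{thm}

From now on, we only work with the second condition.

\section{Characterizations of the Varieties $\Z(\HH,\K)$}\label{sec:carac}

The facts recalled above show that $\Z(\HH,\K)$ is closed under submonoids, products and quotients, so it is a variety. It contains~$\MNil$, and considering trivial subgroups shows that it is contained in~$\ZE$. With $\mathbf{I}$ the trivial variety, we have $\ZE\cap\overline\HH=\Z(\HH,\HH)$, $\ZG=\Z(\Ab,\mathbf{I})$ and $\ZG_p=\Z(\Ab_p,\mathbf{I})$.

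We call $(\HH,\K)$ \emph{reduced} if $\K\subseteq\HH\subseteq\Z(\HH,\K)$. The second inclusion says that $G^\K$ is central in~$G$ for all $G\in\HH$. Any pair can be reduced: replace $\HH$ by the class of the groups in $\Z(\HH,\K)$, and then $\K$ by $\K\cap\HH$. This changes neither the variety nor the subgroups $G^\K$ of its groups. The pair of a variety $\V\subseteq\ZE$ is always reduced.

\subsection{Equations}

\begin{lem}\label{lem:equations}
Assume that no word of $U$ has a rare letter, and let $\K$ be the variety of the groups satisfying $u=1$ for all $u\in U$. Then $\Cent(U)\cap\overline\HH=\Z(\HH,\K)$.
\end{lem}

\begin{proof}
For any group $G$, the values in $G$ of the words of~$U$ form a nonempty set closed under conjugation, and they generate~$G^\K$. This gives the inclusion from left to right.

Conversely, let $M\in\Z(\HH,\K)$, and let $m$ be the value of some $u\in U$ when its letters $x_1,\dots,x_k$ are sent to $m_1,\dots,m_k$. Then $m$ is also the value of a word $w$ where each $x_i$ occurs more than $|M|$ times. Two prefixes of~$w$ that are followed by $x_i$ have the same value~$s$, so $s=sm_it$ for some~$t$. By Claim~\ref{clm:distr}, $s=s(m_it)^\omega=sm_i^\omega t^\omega$. Hence $s=sm_i^\omega$, and so $m=mm_i^\omega$.

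It follows that $m=em$ for $e=m_1^\omega\cdots m_k^\omega$. Thus $m$ is the value of $u$ on the elements $em_i$, which lie in the group of units $G$ of~$eM$. As $G/G^\K$ satisfies $u=1$, we get $m\in G^\K$, so $m$ is central.
\end{proof}

Every $\Z(\HH,\K)$ is obtained in this way. Indeed, by Reiterman's theorem~\cite{Rei82}, $\K$ is defined among groups by equations $u=1$, where we can replace each letter $x$ by~$x^{\omega+1}$.

\subsection{Skeletons and patterns}

\begin{defi}
Let $B$ be a finite alphabet, let $F\subseteq B$, and let $\eta\colon B^*\to Q$ be a morphism to a group. A word can be written uniquely as $w=w_0a_1w_1\cdots a_kw_k$ with $w_i\in F^*$ and $a_i\notin F$. The $w_i$ are its \emph{blocks}, the word $a_1\cdots a_k$ is its \emph{spine}, and its \emph{$F$-skeleton} is
\[(\eta(w_0),a_1,\eta(w_1),\dots,a_k,\eta(w_k)).\]
The set of the words with a given skeleton is a \emph{pattern} of \emph{length}~$k$, and it is a \emph{$\K$-pattern} if $Q\in\K$.
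\end{defi}

Having the same skeleton is a congruence. If $F\subseteq E$, then the $F$-skeleton of a word determines its $E$-skeleton.

Now let $(\HH,\K)$ be reduced, and let $\gamma\colon B^*\to\Gamma$ be a morphism to a group of~$\HH$. Let $Z=\Gamma^\K$, which is central in~$\Gamma$, and take for $\eta$ the induced morphism to $\Gamma/Z$. We write $w\sim_Fw'$ if $w$ and $w'$ have the same $F$-skeleton and $\gamma(w)=\gamma(w')$.

\begin{clm}\label{clm:monoid}
Let $I$ be an ideal of $B^*$ which is a union of patterns, is disjoint from~$F^*$, and contains all words with a sufficiently long spine. Let $M$ be the quotient of $B^*$ by $\sim_F$, with $I$ collapsed to a zero. Then $M\in\Z(\HH,\K)$. If $v^n\in I$ for all $v\notin F^*$, then $M\in\Z_n(\HH,\K)$.
\end{clm}

\begin{proof}
The monoid $M$ is finite. The classes of the words of $F^*$ form a group isomorphic to $\gamma(F^*)$, and all other elements are nilpotent. So a subgroup of~$M$ is either $\{0\}$ or a subgroup $G$ of $\gamma(F^*)$, in which case $G\in\HH$ and $G^\K\subseteq Z$. If $v\in F^*$ and $\gamma(v)\in Z$, then $vw\sim_Fwv$ for all~$w$. Thus $G^\K$ is central in~$M$. Under the last assumption, the $n$-th power of every non-unit is zero, so $M$ satisfies $x^n=x^{\omega+n}$.
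\end{proof}

\begin{clm}\label{clm:patterns}
For $(\HH,\K)$ reduced, every $\K$-pattern is a $\Z(\HH,\K)$-language. It is a $\Z_n(\HH,\K)$-language if no factor of its spine is a nonempty $n$-th power.
\end{clm}

\begin{proof}
Apply Claim~\ref{clm:monoid} with $\gamma=\eta$, taking for $I$ the words whose spine is not a factor of the spine of the pattern.
\end{proof}

\section{The Loop Insertion Lemma}\label{sec:loop}

In this section, we fix a category $C\in\ell\ZE$ with set of arrows~$B$. For $F\subseteq B$, an \emph{$F$-path} is a path whose arrows are all in~$F$. We call $F$ \emph{cyclic} if each of its arrows lies on an $F$-loop. The objects are then partitioned into \emph{components}, two objects being in the same component iff an $F$-path joins them.

For an object $p$, the values of the $F$-loops at $p$ form a submonoid of $C(p,p)$. Let $e_p^F$, or simply $e_p$, be the product of all idempotents of this submonoid. It is one of these idempotents, and it absorbs the others. We first show that the arrows of $F$ become invertible relative to the~$e_p$.

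\begin{clm}\label{clm:groupoid}
Let $F$ be cyclic, and let $p$ and $q$ be in the same component.
\begin{enumerate}
\item If $W$ is an $F$-loop at $p$ that uses all arrows of $F$ in this component, then $[W]^\omega=e_p$.
\item For every $F$-path $w$ from $p$ to $q$, there is an $F$-path $\bar w$ from $q$ to $p$ with $[w\bar w]=e_p$ and $[\bar ww]=e_q$.
\item For every arrow $c$ of $C$ from $p$ to $q$, we have $e_pc=ce_q$.
\end{enumerate}
\end{clm}

\begin{proof}
Everything is clear if the component has no arrow of~$F$. Otherwise, write $W=f_1\cdots f_k$ with $f_i$ going from $p_{i-1}$ to~$p_i$, and let $W_i=f_{i+1}\cdots f_kf_1\cdots f_i$. If $p_i=p_j$, then $[W_i]=xy$ and $[W_j]=yx$ for some $x,y\in C(p_i,p_i)$, so $[W_i]^\omega=[W_j]^\omega$ by Claim~\ref{clm:distr}. We can therefore define $d_{p_i}=[W_i]^\omega$, which gives one idempotent for each object of the component.

We have $d_{p_{i-1}}f_i=f_id_{p_i}$. Further, if $v$ is the path such that $f_iv=W_{i-1}^\omega$, then $vf_i=W_i^\omega$. By induction on the length of~$w$, these two facts give (2) with $d$ instead of~$e$. Apply this to an $F$-loop $w$ at $q$ of value~$e_q$. We get $d_q=e_q[\bar w]$, so $e_qd_q=d_q$. But $e_qd_q=e_q$ by definition of~$e_q$. Hence $d_q=e_q$, which proves (1) and~(2).

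For (3), use (2) to find arrows $x$ and $y$ with $xy=e_p$ and $yx=e_q$, so that $e_p=xe_qy$ and $e_q=ye_px$. As $yc\in C(q,q)$, we have $e_pc=xe_q(yc)=xe_q(yc)e_q=e_pce_q$. As $cy\in C(p,p)$, we have $ce_q=(cy)e_px=e_p(cy)e_px=e_pce_q$.
\end{proof}

For $F$ cyclic, the \emph{$F$-value} of a path $\pi=c_1\cdots c_k$ that visits $p_0,\dots,p_k$ is
\[[\pi]_F=e_{p_0}c_1e_{p_1}\cdots c_ke_{p_k}.\]
We have $[\pi\pi']_F=[\pi]_F[\pi']_F$ and $[\pi]_\emptyset=[\pi]$. By Claim~\ref{clm:groupoid}, an $F$-path $w$ starting at $p$ has $[w]_F=e_p[w]$, and the $F$-values of the $F$-loops at $p$ form a subgroup $G_p$ of $C(p,p)$, with identity~$e_p$.

The next lemma says that inserting an idempotent loop amounts to adding its arrows to~$F$.

\begin{lem}[Loop insertion lemma]\label{lem:loop}
Let $F$ be cyclic, let $\alpha\beta$ be a path, and let $L$ be a loop at the object $p$ between $\alpha$ and~$\beta$. Let $F'$ consist of $F$ and of the arrows of~$L$. Then $F'$ is cyclic and $[\alpha L^\omega\beta]_F=[\alpha\beta]_{F'}$.
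\end{lem}

\begin{proof}
Clearly $F'$ is cyclic. Write $e_q=e_q^F$ and $e'_q=e_q^{F'}$. The $F'$-component $D$ of $p$ is the union of the $F$-components visited by~$L$. We have $e'_q=e_q$ outside of~$D$, and $e'_q=e'_qe_q$ in~$D$.

At each visit of $L$ to an object~$q$, insert an $F$-loop of value $e_q$ that uses all arrows of $F$ in the $F$-component of~$q$. Such a loop exists by Claim~\ref{clm:groupoid}(1). The resulting loop $W$ has value $[L]_F$ and uses all arrows of $F'$ in~$D$. Hence $[L^\omega]_F=[W]^\omega=e'_p$, and
\[[\alpha L^\omega\beta]_F=[\alpha]_F\,e'_p\,[\beta]_F.\]
By Claim~\ref{clm:groupoid}(3) applied to $F'$, for $q\in D$, every arrow $c$ from $p$ to $q$ satisfies $e'_pc=e'_pce'_q$, and every arrow $c$ from $q$ to $p$ satisfies $ce'_p=e'_qce'_p$. So, without changing the product, we can insert $e'_q$ at each visit of an object $q\in D$, one visit after the other. The result is $[\alpha\beta]_{F'}$.
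\end{proof}

\section{Proof of the Locality Results}\label{sec:local}

We now prove the positive parts of Theorems~\ref{thm:main} and~\ref{thm:index} together:

\begin{thm}\label{thm:local}
Let $(\HH,\K)$ be reduced. Then $\Z(\HH,\K)$ is local. If $n\geq2$ is coprime to $|G^\K|$ for all $G\in\HH$, then $\Z_n(\HH,\K)$ is local.
\end{thm}

Let $\V$ be one of these varieties; we refer to the second one as the \emph{bounded case}. Fix $C\in\ell\V$ with set of arrows~$B$.

\subsection{Choosing the congruence}
Let $\gamma$ be the product of all morphisms from $B^*$ to a subgroup of a local monoid of~$C$. There are finitely many of them, so the image $\Gamma$ of $\gamma$ is a group of~$\HH$. We define $Z=\Gamma^\K$, the skeletons, and the congruences $\sim_F$ from $\gamma$ as in Section~\ref{sec:carac}.

For $F\subseteq B$, let $N_F=(|B|+1)^{|B\setminus F|}-1$. We call a word \emph{$F$-null} if
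\begin{itemize}
\item its spine relative to $F$ has length greater than $N_F$, or
\item we are in the bounded case, and it has the same $F$-skeleton as some word $sv^nt$ with $v\notin F^*$.
\end{itemize}
The $F$-null words form an ideal as in Claim~\ref{clm:monoid}, which gives a morphism $\mu_F$ onto a monoid $M_F\in\V$. Let $\mu$ be the product of the $\mu_F$ over all $F\subseteq B$. We will show that $\mu$ is compatible with~$C$, using two lemmas.

\subsection{Comparing paths with the same skeleton}

\begin{lem}\label{lem:compare}
If $F$ is cyclic and $\pi\sim_F\pi'$ are coterminal paths, then $[\pi]_F=[\pi']_F$.
\end{lem}

\begin{proof}
Choose a root $r$ in each component. For each object $p$ of this component, choose an $F$-path $t_p$ from $r$ to~$p$, and take $\bar t_p$ as in Claim~\ref{clm:groupoid}(2). Define a morphism $\theta_r\colon B^*\to G_r$ as follows: an arrow $f\in F$ from $p$ to $q$ in the component of~$r$ is sent to $[t_pf\bar t_q]_F$, and all other arrows are sent to~$e_r$. For an $F$-path $w$ from $p$ to $q$ in this component, the product telescopes to $\theta_r(w)=[t_pw\bar t_q]_F$, so that
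\begin{equation}\label{eq:transport}
[w]_F=[\bar t_p]_F\;\theta_r(w)\;[t_q]_F.
\end{equation}
By the choice of $\gamma$, we have $\theta_r=\psi_r\circ\gamma$ for a morphism $\psi_r\colon\Gamma\to G_r$. The elements of $\psi_r(Z)\subseteq G_r^\K$ are central in $C(r,r)$.

Write $\pi=w_0a_1w_1\cdots a_kw_k$ and $\pi'=w'_0a_1w'_1\cdots a_kw'_k$. The blocks $w_i$ and $w'_i$ are coterminal; let $r_i$ be the root of their component. As the skeletons are equal, $\gamma(w'_i)=\gamma(w_i)z_i$ with $z_i\in Z$. As $\gamma(\pi)=\gamma(\pi')$ and $Z$ is central, $z_0\cdots z_k=1$. For a root $r\neq r_i$, we have $\theta_r(w_i)=\theta_r(w'_i)=e_r$, so $\psi_r(z_i)=e_r$. Therefore, for every root~$r$,
\begin{equation}\label{eq:cancel}
\prod_{i\,:\,r_i=r}\psi_r(z_i)=e_r.
\end{equation}
Now expand each block of $\pi$ and $\pi'$ using~\eqref{eq:transport}. The expression for $[\pi']_F$ is obtained from the one for $[\pi]_F$ by inserting $\psi_{r_i}(z_i)$ after $\theta_{r_i}(w_i)$, at a visit of~$r_i$. These elements are central, so we can gather those that belong to the same root. They then cancel by~\eqref{eq:cancel}.
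\end{proof}

\subsection{Enlarging the cyclic set}

\begin{lem}\label{lem:enlarge}
Let $F\subseteq E\subseteq B$ with $F$ cyclic, and let $\pi$ be a path which is $F$-null but not $E$-null. Then there is a cyclic set $F'$ with $F\subsetneq F'\subseteq E$ and $[\pi]_F=[\pi]_{F'}$.
\end{lem}

\begin{proof}
Note that $F\neq E$. There is one case for each way of being $F$-null.

\smallskip\noindent\emph{Case 1: $\pi$ has more than $N_F$ letters outside of~$F$.}
It has at most $N_E$ letters outside of~$E$, and $N_F\geq N_E+|B|(N_E+1)$. So some factor of $\pi$ in $E^*$ has more than $|B|$ letters outside of~$F$. Among the prefixes of $\pi$ ending with these letters, two have the same $F$-value, say $\alpha$ and~$\alpha L$. Then $L$ is an $E$-loop with an arrow outside of~$F$, and $[\alpha]_F=[\alpha L^\omega]_F$. Writing $\pi=\alpha\beta$, Lemma~\ref{lem:loop} gives $[\pi]_F=[\alpha L^\omega\beta]_F=[\pi]_{F'}$, where $F'$ consists of $F$ and of the arrows of~$L$.

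\smallskip\noindent\emph{Case 2: $\pi$ has the same $F$-skeleton as $sv^nt$, with $v\notin F^*$.}
The $E$-skeletons are then also equal, so $v\in E^*$ because $\pi$ is not $E$-null. We will rewrite $\pi$ so that it contains the $n$-th power of a loop. For an $F$-path~$w$, let $w^-$ be an $F$-path such that $ww^-$ is a loop and $\gamma(ww^-)=1$. To obtain it, take any $F$-path $w'$ returning to the start of~$w$, and set $w^-=w'(ww')^{|\Gamma|-1}$.

Let $b_1\cdots b_d$ be the spine of $v$ relative to~$F$, and let $p$ be the start of~$b_1$. The factor $v^n$ gives a decomposition
\[\pi=\alpha\,x_1y_1x_2y_2\cdots y_{n-1}x_n\,\beta_0.\]
Here the $x_j$ are $E$-paths that begin with~$b_1$, end with $b_d$, and have the same $F$-skeleton, and the $y_j$ are $F$-paths with the same image in~$\Gamma/Z$. As $n\geq2$, we can set $y_n=y_1$, $L_j=x_jy_j$ and $\beta=y_1^-\beta_0$. Then $\pi\sim_F\alpha L_1\cdots L_n\beta$, and the $L_j$ are $E$-loops at $p$ with the same $F$-skeleton.

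For an object $q$, let $Z_q$ be the group of the elements of $Z$ that are images of $F$-loops at~$q$. Let $Y\subseteq Z$ be the product of the $Z_q$, where $q$ ranges over the ends of the blocks of~$L_1$. A block $w$ of $L_1$ ending at $q$ is coterminal with the corresponding block $w'$ of~$L_j$, and $\gamma(w)^{-1}\gamma(w')=\gamma(w^-w')\in Z_q$. Hence $\gamma(L_j)=\gamma(L_1)z_j$ with $z_j\in Y$.

The order of $Y$ is coprime to~$n$, so $z_1\cdots z_n=z^n$ for some $z\in Y$. By appending $F$-loops with images in $Z$ to the blocks of~$L_1$, we obtain an $E$-loop $L$ with the same $F$-skeleton and with $\gamma(L)=\gamma(L_1)z$. The path $\pi'=\alpha L^n\beta$ is then coterminal with~$\pi$, and $\pi\sim_F\pi'$.

Let $F'$ consist of $F$ and of the arrows of~$L$, so that $F\subsetneq F'\subseteq E$ and $\pi\sim_{F'}\pi'$. We use in turn Lemma~\ref{lem:compare}, the equation $x^n=x^{\omega+n}$ in $C(p,p)$, Lemma~\ref{lem:loop}, and Lemma~\ref{lem:compare} again:
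\[[\pi]_F=[\pi']_F=[\alpha L^\omega L^n\beta]_F=[\pi']_{F'}=[\pi]_{F'}.\qedhere\]
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\pi$ and $\pi'$ be coterminal paths with $\mu(\pi)=\mu(\pi')$. They are $F$-null for the same sets~$F$, and they are not $B$-null. Let $E$ be a minimal set for which they are not $E$-null. Then $\pi\sim_E\pi'$.

Start from $F=\emptyset$. As long as $F\neq E$, the path $\pi$ is $F$-null by minimality, so Lemma~\ref{lem:enlarge} enlarges $F$ inside $E$ while preserving $[\pi]_F$. We eventually reach~$E$. Thus $E$ is cyclic and $[\pi]=[\pi]_E$. Likewise $[\pi']=[\pi']_E$. By Lemma~\ref{lem:compare}, $[\pi]=[\pi']$. Hence $\mu$ is compatible with~$C$, and $C\in\mathrm{g}\V$.
\end{proof}

The proof also provides generators for $\Z(\HH,\K)$, which we need in Section~\ref{sec:converse}.

\begin{cor}\label{cor:generators}
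Let $(\HH,\K)$ be reduced. If a variety $\V$ contains $\HH$ and all $\K$-patterns are $\V$-languages, then $\Z(\HH,\K)\subseteq\V$.
\end{cor}

\begin{proof}
View $M\in\Z(\HH,\K)$ as a category with one object, and apply the construction in the unbounded case. Then $M$ is a quotient of the image of~$\mu$. Each class of $\mu_F$ is either the intersection of a $\K$-pattern with a class of~$\gamma$, or the complement of finitely many $\K$-patterns. So all $M_F$ are in~$\V$, and so is~$M$.
\end{proof}

\section{Concluding the Proof of the Main Result (Theorem~\ref{thm:main})}\label{sec:nonlocal}

It remains to show that rare letters prevent locality. All our counterexamples are of the following form. Take a finite directed graph with set of edges~$X$, and a regular set $\Lambda$ of coterminal paths. The \emph{syntactic category} $C_\Lambda$ is the finite category obtained by identifying two coterminal paths $\pi$ and $\pi'$ when $\alpha\pi\beta\in\Lambda\Leftrightarrow\alpha\pi'\beta\in\Lambda$ for all paths $\alpha$ and~$\beta$. A loop which is not a factor of a path of $\Lambda$ is a zero of its local monoid.

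If $C_\Lambda\in\mathrm{g}\V$, then some morphism from $X^*$ to a monoid of $\V$ \emph{separates}~$\Lambda$: no path of $\Lambda$ has the same image as a coterminal path outside of~$\Lambda$.

We first recall the classical obstruction for commutative monoids~\cite{TW85}. Let $N$ be the monoid $\{1,x,0\}$ with $x^2=0$. It belongs to every variety that does not satisfy $x=x^{\omega+1}$, as a quotient of the submonoid generated by an element violating this equation.

\begin{clm}\label{clm:com}
A local variety that contains $N$ is not commutative.
\end{clm}

\begin{proof}
Take edges $a$ and $c$ from $p$ to~$q$, an edge $b$ from $q$ to~$p$, and $\Lambda=\{abc\}$. Both local monoids of $C_\Lambda$ are isomorphic to~$N$. So a morphism to a monoid of the variety distinguishes $abc$ from~$cba$.
\end{proof}

For larger varieties, locally commutative categories no longer give counterexamples~\cite{CT03}. Instead, we will hide a central element in one of the factors of a power. A monoid can extract this element, but a category cannot.

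\begin{lem}\label{lem:rare}
If a word of $U$ has a rare letter, then $\V=\Cent(U)\cap\overline\HH$ is not local.
\end{lem}

\begin{proof}
Let $m$ be the least number of occurrences of a rare letter in a word of~$U$. Sending the other letters of this word to~$1$ shows that $m$-th powers are central in the monoids of~$\V$. If $m=1$, then $\V$ is commutative and contains~$N$, so Claim~\ref{clm:com} applies.

Assume that $m\geq2$. Take a loop $t$ at~$p$, an edge $a$ from $p$ to~$q$, a loop $c$ at~$q$, and an edge $b$ from $q$ to~$p$. Let $\Lambda$ consist of the $m$ paths obtained from $t(ab)^m$ by inserting $c^m$ at one visit of~$q$. The coterminal paths
\[t\,ac^mb\,(ab)^{m-1}\in\Lambda\qquad\text{and}\qquad ac^mb\,(ab)^{m-1}\,t\notin\Lambda\]
have the same image as $tc^m(ab)^m$ under every morphism to a monoid of~$\V$. Hence $C_\Lambda\notin\mathrm{g}\V$.

Let us show that $C_\Lambda\in\ell\V$. Its local monoids are aperiodic because $\Lambda$ is finite. Let $u\in U$, and assign to each letter $x$ of $u$ a loop $L_x$ at some fixed object. The value of $u$ is the class of a loop $\rho$ which is a product of the~$L_x$, each one being used at least $m$ times. If $\rho$ is empty or is not a factor of a path of~$\Lambda$, this class is the identity or a zero, so it is central.

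Otherwise, each nonempty $L_x$ has $m$ disjoint occurrences in some $\lambda\in\Lambda$, so it does not contain~$t$. Suppose that it contains~$a$. It then has exactly one $a$ and one~$b$, and its occurrences cover all the $a$'s of~$\lambda$. If it is a loop at~$q$, then its $b$ precedes its~$a$, and the first $a$ of $\lambda$ cannot be covered. If it is a loop at~$p$, then it is of the form $ac^ib$, and the $m$ factors of this form in $\lambda$ are all equal, which is false as $m\geq2$. So each nonempty $L_x$ is a power of~$c$, and $\rho=c^m$.

Finally, the class of $c^m$ is central at~$q$. Indeed, for a loop $L$ at~$q$, each of $\alpha c^mL\beta$ and $\alpha Lc^m\beta$ is in $\Lambda$ iff $\alpha L\beta=t(ab)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (2) holds, then $\V$ is of the form $\Z(\HH,\K)$ by Lemma~\ref{lem:equations}. It thus contains $\MNil$, and it is local by Theorem~\ref{thm:local}. If (2) fails, then $\V$ is not local by Lemma~\ref{lem:rare}. It also satisfies $x^my=yx^m$ for some $m\geq1$, so it does not contain $\MNil$, which recognizes $\{x^my\}$.
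\end{proof}

\section{The Splitting Lemma and the Converse Results}\label{sec:converse}

We now use the same device with central group elements. The next lemma shows that, in a local variety, they can be used to tell apart the occurrences of a repeated letter. Patterns are taken over arbitrary finite alphabets.

\begin{lem}[Splitting lemma]\label{lem:split}
Let $(\HH,\K)$ be reduced, and let $\V$ be a local variety with $\HH\subseteq\V\subseteq\Z(\HH,\K)$. Let $P$ be a $\K$-pattern of length~$k$, whose spine has exactly $j\geq2$ occurrences of a letter~$x$. Assume that:
\begin{itemize}
\item $j$ is not coprime to $|G^\K|$ for some $G\in\HH$;
\item all $\K$-patterns of length less than $k$ are $\V$-languages;
\item all $\K$-patterns of length $k$ whose spine has more distinct letters than that of $P$ are $\V$-languages.
\end{itemize}
Then $P$ is a $\V$-language.
\end{lem}

\begin{proof}
Let $B$ be the alphabet of $P$, and let $Z=G^\K$. The $j$-th power map of the abelian group $Z$ is not injective, so some $z\in Z$ is not a $j$-th power in~$Z$.

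Consider the graph with a loop at $p$ for each letter of $B\setminus\{x\}$, a loop at $q$ for each element of~$G$, an edge $a$ from $p$ to~$q$, and an edge $b$ from $q$ to~$p$. For a path~$\pi$, let $\gamma(\pi)$ be the product in $G$ of its letters from~$G$. Let $\Lambda$ be the regular set of the loops at $p$ obtained from a word of $P$ by replacing the occurrences of $x$ with $aw_1b,\dots,aw_jb$, where
\[w_i\in G^*,\qquad\gamma(w_i)\in Z,\qquad\gamma(w_1\cdots w_j)=z.\]
We first check that $C_\Lambda\in\ell\V$.

\smallskip\noindent\emph{The local monoid at $p$.}
A loop at $p$ factors uniquely into letters of $B\setminus\{x\}$ and paths $awb$ with $w\in G^*$. Replacing each $awb$ by a new letter $x_{\gamma(w)}$ defines a morphism onto a free monoid. The set $\Lambda$ is the preimage of a finite union $P'$ of $\K$-patterns of length~$k$, so $C_\Lambda(p,p)$ is the syntactic monoid of~$P'$. By the choice of~$z$, the elements $\gamma(w_1),\dots,\gamma(w_j)$ are never all equal. The spines of these patterns thus have more distinct letters than that of~$P$, and $C_\Lambda(p,p)\in\V$.

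\smallskip\noindent\emph{The local monoid at $q$.}
A loop at $q$ factors uniquely into letters of $G$ and paths $bva$ with $v\in(B\setminus\{x\})^*$. Replace each $bva$ by a new letter that names the class of $v$ in the syntactic congruence of~$P$. This again defines a morphism onto a finitely generated free monoid. There, we take skeletons relative to the subalphabet~$G$ and to the morphism induced by $\gamma$ to $G/Z\in\K$.

A loop whose spine has length at least $j$ is a zero, because a loop at $p$ that contains it has more than $j$ occurrences of~$a$. By definition of~$\Lambda$, the class of any other loop is determined by its skeleton and its image under~$\gamma$. These data define a finite index congruence, whose classes are Boolean combinations of $\K$-patterns of length less than $j\leq k$ and of classes of~$\gamma$. Hence $C_\Lambda(q,q)\in\V$.

\smallskip\noindent\emph{Recognizing $P$.}
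As $\V$ is local, some morphism $\mu$ to a monoid $M\in\V$ separates~$\Lambda$. The image of $G^*$ under $(\mu,\gamma)$ is a submonoid of $M\times G$ that projects onto~$G$, so it has a subgroup $\tilde G$ that projects onto~$G$. Then $\tilde G^\K$ projects onto~$Z$, and it is central because $M\times G\in\Z(\HH,\K)$. So there is a word $\zeta\in G^*$ such that $\gamma(\zeta)=z$ and $\mu(\zeta)$ is central in~$M$.

Define $\nu\colon B^*\to M$ by $\nu(x)=\mu(ab)$, and by $\nu=\mu$ on the other letters. For a word $w$ that contains~$x$, let $\tilde w$ be the loop obtained by replacing the first $x$ with $a\zeta b$ and the other ones with~$ab$. Then $\tilde w\in\Lambda$ iff $w\in P$, and $\mu(\tilde w)=\nu(w)\mu(\zeta)$. Thus $P$ is the set of the words of $\nu^{-1}(\nu(P))$ that contain~$x$. The words without $x$ form a $\K$-pattern of length~$0$, so $P$ is a $\V$-language.
\end{proof}

\subsection{Varieties of bounded index}

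\begin{proof}[Proof of Theorem~\ref{thm:index}]
We may assume that $(\HH,\K)$ is reduced. One direction is Theorem~\ref{thm:local}. For the other, suppose that $\V=\Z_n(\HH,\K)$ is local and that $n$ is not coprime to some~$|G^\K|$. Consider the pattern $\{x^n\}$ over the alphabet $\{x\}$, with $F=\emptyset$. By Claim~\ref{clm:patterns}, the $\K$-patterns of length less than~$n$ are $\V$-languages, and so are those of length $n$ with at least two distinct letters in their spine. By Lemma~\ref{lem:split}, $\{x^n\}$ is a $\V$-language. This contradicts the equation $x^n=x^{\omega+n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
We start with the patterns that cannot be split.

\begin{clm}\label{clm:linear}
Let $\V\subseteq\ZE$ be a local variety that contains~$N$, with pair $(\HH,\K)$. Every $\K$-pattern whose spine has no repeated letter is a $\V$-language.
\end{clm}

\begin{proof}
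The monoid $N$ can test that a letter is absent, or that it occurs exactly once. By Claim~\ref{clm:com}, $\V$ has a noncommutative monoid, which can test the order of two letters that occur once. So the words with the prescribed spine $a_1\cdots a_k$ form a $\V$-language.

The skeleton of such a word $w_0a_1\cdots a_kw_k$ is determined by the elements $\eta(w_0\cdots w_i)$ for $0\leq i\leq k$. The last one is computed by a morphism to $Q\in\K\subseteq\V$. For the others, we erase all letters of the spine but one. It then suffices to show that each $Q\in\K$ has the following property: for every $\eta\colon F^*\to Q$, there is a morphism $\mu$ from $(F\cup\{a\})^*$ to a monoid of $\V$ such that $\mu(waw')$ determines $\eta(w)$, for $w,w'\in F^*$.

This property is preserved by products, subgroups and quotients. So we may assume that $Q=G/G_M$, for a subgroup $G$ of some $M\in\V$. Let $e$ be the identity of~$G$, and lift $\eta$ to $\tilde\eta\colon F^*\to G$. For $m\in M$, extend $\tilde\eta$ to a morphism $\mu_m$ to $eM\in\V$ by $\mu_m(a)=em$. Let $\mu$ be the product of the~$\mu_m$.

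With $g=\tilde\eta(w)$ and $g'=\tilde\eta(w')$, we have $\mu_m(waw')=gmg'$, and in particular $\mu_1(waw')=gg'$. Hence $\mu(waw')$ determines the map $m\mapsto gmg^{-1}$ on~$M$. Two elements of $G$ define the same map only if they are equal modulo~$G_M$, so this determines~$\eta(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $\V=\Z(\HH,\K)$, then $\V$ is local by Theorem~\ref{thm:local}. Conversely, assume that $\V$ is local. We show that all $\K$-patterns are $\V$-languages, by induction on their length and, for a fixed length, by downward induction on the number of distinct letters in the spine. If no letter is repeated, we use Claim~\ref{clm:linear}. Otherwise, some letter occurs $j\geq2$ times. Any prime factor of $j$ divides some $|G^\K|$, so Lemma~\ref{lem:split} applies. By Corollary~\ref{cor:generators}, we obtain $\V=\Z(\HH,\K)$.
\end{proof}

The assumption on primes is sharp. Let $(\HH,\K)$ be reduced, and suppose that a prime $n$ divides no $|G^\K|$ for $G\in\HH$. Then $\Z_n(\HH,\K)$ is local, contains~$N$, and differs from $\Z(\HH,\K)$. Yet its pair is $(\HH,\K)$. Indeed, it contains~$\HH$, and for $Q\in\K$ it contains the monoid $Q\cup QaQ\cup\{0\}$ of the skeletons of length at most~$1$, where the only central unit is~$1$.

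\begin{proof}[Proof of Corollary~\ref{cor:converse}]
We have $N\in\V\subseteq\ZE$. Let $(\HH,\K)$ be the pair of~$\V$. The groups of $\K$ have exponent dividing~$k$. For any prime~$n$, the cyclic group $G$ of order $kn$ is in~$\HH$, and $n$ divides $|G^\K|$. So the first assertion follows from Theorems~\ref{thm:converse} and~\ref{thm:local}. For~(1), the pair is $(\Ab,\mathbf{I})$, which gives~$\ZG$.

For (2), if $\HH_0\subseteq\Ab$ then the join is~$\ZG$. Otherwise, let $k$ be the exponent of~$\HH_0$ and let $\V=\ZG\lor\HH_0$. This variety satisfies our hypotheses, as well as $x^{\omega+1}y^k=y^kx^{\omega+1}$. It contains a nonabelian group, so $\K$ is nontrivial. Take $F=\{x\}$, and let $\eta(x)$ be a nontrivial element of a group of~$\K$. The pattern of $xy^k$ then distinguishes the two sides of this equation, and it is a $\Z(\HH,\K)$-language by Claim~\ref{clm:patterns}. Hence $\V\neq\Z(\HH,\K)$, and $\V$ is not local.
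\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have classified the local varieties among the centrally defined ones, under any restriction on subgroups, and shown in particular that $\ZE$ is local. We have also determined the effect of bounding the index, and shown that the varieties $\Z(\HH,\K)$ are the only local ones when enough group elements are central.

We have not classified all local subvarieties of~$\ZE$. When some prime divides none of the orders $|G^\K|$, Theorem~\ref{thm:index} provides other local varieties with the same pair, and we do not know how to list them all. The aperiodic case, that is, the subvarieties of~$\MNil$, is the first one to consider. It would also be interesting to know for which varieties of groups $\HH$ of infinite exponent the join $\ZG\lor\HH$ is local.

\end{document}
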